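\documentclass{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Orb}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Brac}{\operatorname{Brac}}
\newcommand{\wt}{\widetilde}

\title{Canonical Bases from Punctured Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bangles, bands, and bracelets are bases of the upper generalized cluster algebra of every orbifold in the sense of Chekhov and Shapiro, and that the bracelets are its theta functions. The orbifold may be punctured or closed, and the exchange coefficients may take any values in any integral domain. We also prove that theta functions form a basis of every upper generalized cluster algebra with principal coefficients and a reddening sequence.
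\end{abstract}
\tableofcontents

\section{Introduction}

The search for canonical bases has guided the theory of cluster algebras from its beginning. For a marked surface, three bases can be drawn with curves: the \emph{bangles}, the \emph{bands}, and the \emph{bracelets} \cite{FG,MSW,Thurston}. For an arbitrary seed, Gross, Hacking, Keel, and Kontsevich used scattering diagrams to construct \emph{theta functions}, which form a basis in many cases \cite{GHKK}. Mandel and Qin joined the two constructions by showing that the bracelets of a surface are theta functions \cite{MQ}.

The \emph{generalized cluster algebras} of Chekhov and Shapiro have exchange polynomials of any degree \cite{CS}. Their main examples come from orbifolds, where a point of order $\mathbf p$ contributes the polynomial $1+\lambda u+u^2$ with $\lambda=2\cos(\pi/\mathbf p)$. Theta functions for generalized cluster algebras were constructed in \cite{Mou,CKM}. Burcroff, Lee, and Mou proved their positivity, leaving aside the question of when they span the upper cluster algebra \cite{BLM}.

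Banaian, Kang, Kelley, Kantarc{\i} O\u{g}uz, and Y{\i}ld{\i}r{\i}m recently attached an explicit Laurent polynomial to each arc and closed curve on a punctured orbifold \cite{BKKKY}. In \cite[Section 7.2]{BKKKY} they set the goal of building bangle, band, and bracelet bases from these polynomials, and they ask whether the bracelets are the theta functions of \cite{BLM}. Our first result does both. We write $\A$ for the generalized cluster algebra and $\U$ for its upper cluster algebra, with the principal coefficients $y_i$ inverted.

\begin{theorem}\label{thm:orb}
Let $\Orb$ be an orbifold with at least one orbifold point. Give each orbifold point $o$ an arbitrary coefficient $\lambda_o$ in an integral domain $R$.
\begin{enumerate}
\item[(a)] The bracelets of $\Orb$ are exactly the theta functions.
\item[(b)] The bangles, the bands, and the bracelets are three $R[y^{\pm1}]$-bases of $\U$.
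\item[(c)] If $\Orb$ has at least two boundary marked points, then $\A=\U$.
\item[(d)] The structure constants of the bracelets, and their Laurent coefficients in every cluster, are polynomials in the $\lambda_o$ and $y_i^{\pm1}$ with nonnegative integer coefficients.
\item[(e)] Suppose that $R\subseteq\RR$, that all $\lambda_o\ge0$, and that $\Orb$ is not closed with exactly one puncture. Then an element of $\U$ has nonnegative coefficients in every cluster if and only if its expansion in bracelets has nonnegative coefficients.
\end{enumerate}
\end{theorem}

Parts (a), (b), and (d) include the once-punctured closed orbifolds, which have no reddening sequence. One of these underlies the generalized Markov equations. It also shows that $\U$ cannot be replaced by $\A$ in (b); see Example \ref{ex:markov}.

Our second result concerns generalized cluster algebras of any type. Factoring the exchange polynomials gives an ordinary seed with one vertex for each linear factor, which we call the \emph{split seed}. Its notation is set up in Section \ref{sec:split}.

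\begin{theorem}\label{thm:gen}
Consider a skew-symmetrizable generalized seed with principal coefficients and with exchange polynomials of any degrees over an integral domain $R$.
\begin{enumerate}
\item[(a)] Its theta functions are specializations of theta functions of the split seed: $\vartheta_g=\pi(\wt\vartheta_{\iota g})$ for all $g\in\Z^n$.
\item[(b)] If it has a reddening sequence, then its theta functions form an $R[y^{\pm1}]$-basis of $\U$.
\end{enumerate}
\end{theorem}

Several of our tools have predecessors. Factored exchange polynomials appear in \cite{Mou}, and generalized cluster patterns are realized inside ordinary ones in \cite{RW,AN}. Slices of scattering diagrams are used for folding in \cite{MQ}. Proposition \ref{prop:exp} adapts an argument of \cite[Section 6]{GHKK} and \cite{Qin}, and the proofs of Theorem \ref{thm:orb}(c) and (e) use the methods of \cite{Muller} and \cite{Mandel}. Felikson and Tumarkin constructed bases for the ordinary cluster algebras of unpunctured orbifolds, whose exchange relations are binomial \cite{FeT}. Huang and Wang identify certain quantum skein algebras with generalized cluster algebras of unpunctured orbifolds, and they announce, with Mou, that $\A=\U$ in their setting \cite{HW}. The comparison of bangles with the generic basis, also proposed in \cite{BKKKY}, is not settled here.

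Section \ref{sec:back} fixes notation and states the results that we quote. Section \ref{sec:split} proves Theorem \ref{thm:gen}(a), and Section \ref{sec:bases} proves Theorem \ref{thm:gen}(b). In Section \ref{sec:orb} we prove Theorem \ref{thm:orb}. Section \ref{sec:conc} treats curves that wind around orbifold points and lists the questions that remain.

\section{Background}\label{sec:back}

\subsection{Generalized Cluster Algebras}

Let $B=(b_{ij})$ be an $n\times n$ integer matrix with $s_ib_{ij}=-s_jb_{ji}$ for positive integers $s_i$. Let $z_i(u)\in R[u]$ be monic palindromic polynomials of degrees $d_i\ge1$, and put $D=\operatorname{diag}(d_i)$. A seed $t$ consists of a matrix $B_t$, cluster variables $x_{i;t}$, and vectors $c_{j;t}\in\Z^n$. At the initial seed these are $B$, $x_i$, and the unit vectors $e_j$. We drop $t$ when it is understood, write $[a]_+=\max(a,0)$, and set $\hat y_j=y^{c_j}\prod_ix_i^{b_{ij}}$. Mutation at $k$ is given by
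\begin{equation}\label{eq:exch}
x_kx_k'=\Big(y^{[-c_k]_+}\prod_ix_i^{[-b_{ik}]_+}\Big)^{d_k}z_k(\hat y_k).
\end{equation}
It negates $c_k$ and the $k$-th row and column of $B$, and for $i,j\ne k$ it sets
\[
b'_{ij}=b_{ij}+d_k\big([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+\big),\qquad
c'_j=c_j+d_k\big([-c_k]_+b_{kj}+c_k[b_{kj}]_+\big).
\]
Consequently,
\begin{equation}\label{eq:yhat}
\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{\,d_k[b_{kj}]_+}z_k(\hat y_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
The seed is \emph{ordinary} if every $z_i$ is $1+u$. It has a \emph{reddening sequence} if some seed $t$ satisfies $c_{j;t}\le0$ for all $j$.

Let $L_t=R[y^{\pm1}][x_t^{\pm1}]$ and $\U=\bigcap_tL_t$. By the Laurent phenomenon \cite{CS}, $\U$ contains the $R[y^{\pm1}]$-algebra $\A$ generated by the cluster variables. These rings are $\Z^n$-graded by $\deg x_i=e_i$ and $\deg y_j=-Be_j$. The degree $g_{i;t}$ of $x_{i;t}$ is its \emph{$g$-vector}. The $g$-vectors do not depend on the inner coefficients of the $z_i$, so they are those of the ordinary matrix $BD$. For each $t$ they form a basis of $\Z^n$ and span the \emph{$g$-cone} of $t$. The $\hat y_{j;t}$ freely generate the group of monomials of degree zero in $L_t$.

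\subsection{Theta Functions}

We use the group-theoretic description of scattering diagrams, due to Kontsevich and Soibelman, as presented in \cite[Section 1.2]{GHKK}. For this construction the $z_i$ can be any polynomials with constant term $1$ over a commutative $\Q$-algebra $K$.

Put $\langle v,m\rangle=\sum_is_iv_im_i$. For $v\in\N^n\setminus\{0\}$, define a derivation of $K[x^{\pm1}][[y]]$ by
\[
E_v(x^my^k)=\langle v,m\rangle\,\hat y^vx^my^k,\qquad\text{so that}\qquad [E_v,E_{v'}]=\langle v,Bv'\rangle E_{v+v'}.
\]
Let $\g=\prod_vKE_v$ and $G=\exp\g$. A point $\theta\in\RR^n$ divides $\g$ into subalgebras $\g^\theta_+$, $\g^\theta_0$, $\g^\theta_-$ according to the sign of $\langle v,\theta\rangle$. Every $h\in G$ factors uniquely as $h^\theta_+h^\theta_0h^\theta_-$ in the corresponding subgroups.

Let $v$ be primitive. The projection of $\g_0^{Bv}$ onto $\prod_kKE_{kv}$ is a homomorphism, because a bracket in $\g_0^{Bv}$ whose degree is a multiple of $v$ vanishes. Let $\Psi_v(h)$ be the image of $h_0^{Bv}$. The elements $\Psi_v(h)$ determine $h$ and can be prescribed freely \cite[Proposition 1.20]{GHKK}. They are the incoming walls of the consistent scattering diagram that corresponds to $h$. The diagram of \cite{Mou,CKM,BLM} is therefore given by the element $h$ with
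\begin{equation}\label{eq:in}
\Psi_{e_i}(h)=\exp\sum_{k\ge1}\frac{\gamma_{ik}}{ks_i}E_{ke_i},\quad\text{where }\log z_i(u)=\sum_k\gamma_{ik}u^k,
\end{equation}
and $\Psi_v(h)=1$ for all other $v$. The automorphism \eqref{eq:in} sends $x^m$ to $x^mz_i(\hat y_i)^{m_i}$.

Call $\theta$ \emph{generic} if $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. Then $h^\theta_-$ is the wall-crossing automorphism from the positive orthant to $\theta$. A \emph{broken line} for $g\in\Z^n$ is a piecewise linear path that comes from infinity carrying the monomial $x^g$. A segment carrying $cx^my^k$ has velocity $-m$. At a wall, the monomial is replaced by one term of its image under wall-crossing, and keeping it unchanged is always allowed. Let $\vartheta_{g,\theta}$ be the sum of the last monomials of the broken lines ending at $\theta$, with $\vartheta_{0,\theta}=1$. The \emph{theta function} $\vartheta_g$ is this sum for $\theta$ in the positive orthant, and $\vartheta_{g,\theta}=h^\theta_-(\vartheta_g)$ in general.

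\begin{theorem}[\cite{GHKK,Mou}, {\cite[Section 1.3]{BLM}}]\label{thm:BLM}
The coefficients of $\vartheta_{g,\theta}$, and the structure constants of the theta functions, are polynomials over $\N$ in the coefficients of the $z_i$. If $\theta$ is interior to the $g$-cone of $t$, then $h^\theta_-(x_{i;t})=x^{g_{i;t}}$.
\end{theorem}

The first statement defines $\vartheta_g$ over any $R$. The second says that $h^\theta_-(f)$ is the expansion of $f$ in the seed $t$, up to a monomial change of the $x$-variables.

\begin{theorem}[{\cite[Propositions 0.14, 3.6, 7.1]{GHKK}}]\label{thm:GHKK}
For an ordinary seed, a theta function that is a Laurent polynomial lies in $\U$. Up to a monomial in $y$, it is also a theta function with respect to any other seed $t$, and the labels in the two seeds are matched by a bijection of $\Z^n$, the tropical mutation map. If there is a reddening sequence, all theta functions are Laurent polynomials.
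\end{theorem}

We will recognize theta functions through their dual functionals, as in \cite[Section 6]{GHKK}. Write $[x^m]f\in K[[y]]$ for the coefficient of $x^m$ in $f$, and put $\alpha_m(f)=[x^m]\,h^m_-(f)$ for $m\in\Z^n$.

\begin{lemma}\label{lem:dual}
For generic $\theta$, the series $[x^m]\,h_-^{\theta+Nm}(f)$ converges $y$-adically to $\alpha_m(f)$ as $N\to\infty$. Moreover, $\vartheta_g$ is the only $f\in K[x^{\pm1}][[y]]$ with $\alpha_m(f)=\delta_{m,g}$ for all $m$.
\end{lemma}

\begin{proof}
Work modulo a fixed power of the ideal $(y_1,\dots,y_n)$, so that only finitely many $v$ matter. For large $N$, the numbers $\langle v,\theta+Nm\rangle$ and $\langle v,m\rangle$ have the same sign whenever the second is nonzero. Hence $h_-^{\theta+Nm}=h'h^m_-$ with $h'\in\exp\g^m_0$. If $\langle v,m\rangle=0$, then $E_v(x^{m-Bv})=0$, so no series in the image of $E_v$ contains $x^m$. Thus $h'$ does not change the coefficient of $x^m$, which proves the first claim.

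For large $N$, the ray $\theta+[N,\infty)m$ meets none of the finitely many walls. A broken line ending at $\theta+Nm$ with velocity $-m$ has therefore never bent, and $\alpha_m(\vartheta_g)=\delta_{m,g}$. Finally, $G$ does not change the terms of lowest order in $y$ of a series. So the $\alpha_m$ have no common kernel.
\end{proof}

\subsection{Triangulated Orbifolds}

We follow \cite[Section 2]{BKKKY} and exclude the same small cases. An orbifold $\Orb=(S,M,Q)$ is a connected oriented surface $S$ with a nonempty set $M$ of marked points and a set $Q$ of orbifold points. A \emph{pending} arc cuts out a monogon containing one orbifold point $o$ and no puncture. Its exchange polynomial is $1+\lambda_ou+u^2$. The other arcs are \emph{standard} and have exchange polynomial $1+u$.

We fix a tagged triangulation $T$, with skew-symmetric adjacency matrix $B$. After changing tags, we may assume that $T$ comes from an ideal triangulation. Mutations correspond to flips, and each tagged arc $\gamma$ gives a cluster variable $x_\gamma$. The exception is a notched arc on a once-punctured closed orbifold, for which we define $x_\gamma$ in Section \ref{sec:orb}.

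A \emph{loop} is a simple closed curve avoiding $M\cup Q$ that does not bound a disk with at most one point of $M\cup Q$. Its Laurent polynomial is defined in \cite[Section 3.3]{BKKKY} as
\[
x_L=x^L_{\min}\sum_Iw(I).
\]
The sum runs over the order ideals of a circular fence poset $\mathcal P_L$, whose elements are the crossings of $L$ with the ideal triangulation. The monomial $x^L_{\min}$ is the product of the labels of the peaks divided by the product of the labels of the valleys. A crossing with $\tau$ has weight $\hat y_\tau$, except in the following two situations.
\begin{itemize}
\item A pass through the monogon of a pending arc $\rho$ gives a chain of two elements labelled $x_\rho$. Its three ideals have weights $1$, $\lambda_o\hat y_\rho$, and $\hat y_\rho^2$.
\item A pass through a self-folded triangle, with plain radius $r$ and notched radius $r'$, gives a chain of three elements. The two ends have label $x_rx_{r'}$ and weight $\hat y_{r'}$. The middle element has label $x_r$ and weight $y_r/y_{r'}$.
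\end{itemize}
Let $y_L$ be the $y$-monomial in the weight of the whole poset. When $Q=\emptyset$, $x_L$ is the band graph polynomial of \cite{MSW,MW}, by \cite[Theorem 1.2]{BKKKY}.

\begin{definition}
A \emph{multicurve} $C$ is a finite set of distinct, pairwise compatible tagged arcs and loops, each with a positive integer weight. For a loop $L$, define $T_k(L)$ and $S_k(L)$ by the recurrence $P_{k+1}=x_LP_k-y_LP_{k-1}$, with $T_0=2$, $S_0=1$, and $T_1=S_1=x_L$. The \emph{bracelet} of $C$ is
\[
\Brac(C)=\prod_{\text{arcs }\gamma}x_\gamma^{k_\gamma}\prod_{\text{loops }L}T_{k_L}(L),
\]
where $k_\gamma$ and $k_L$ are the weights. The \emph{band} and the \emph{bangle} of $C$ use $S_{k_L}(L)$ and $x_L^{k_L}$, respectively, in place of $T_{k_L}(L)$.
\end{definition}

We quote three theorems about surfaces and orbifolds.

\begin{theorem}[{\cite[Theorem 1.1]{MQ}}, with {\cite[Theorem 13.6]{FT}}]\label{thm:MQ}
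For a marked surface that is not closed with exactly one puncture, $C\mapsto\Brac(C)$ is a bijection from multicurves to theta functions.
\end{theorem}

\begin{theorem}[\cite{Y1,Y2}]\label{thm:dense}
Let $B$ come from a triangulated surface or orbifold. For each of the ordinary matrices $\pm BD$, the closure of the union of the $g$-cones is $\RR^n$, unless the surface or orbifold is closed with exactly one puncture. In that case it is a half-space.
\end{theorem}

\begin{theorem}[\cite{Muller,Muller2}]\label{thm:Muller}
For a connected marked surface with at least two boundary marked points, and any geometric coefficients with the frozen variables inverted, $\A=\U$ over $\Z$.
\end{theorem}

\section{Splitting a Generalized Seed}\label{sec:split}

\subsection{Setting}

In an integral domain containing $R$, write $z_i(u)=\prod_{p=1}^{d_i}(1+a_{ip}u)$. Since $z_i$ is monic and palindromic,
\begin{equation}\label{eq:roots}
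\prod_pa_{ip}=1\qquad\text{and}\qquad\prod_p(1+a_{ip}^{-1}u)=z_i(u).
\end{equation}

\begin{definition}
The \emph{split seed} is the ordinary seed over $\Z$ with index set $\wt I=\{ip:1\le i\le n,\ 1\le p\le d_i\}$, matrix $\wt b_{ip,jq}=b_{ij}$, cluster variables $X_{ip}$, and principal coefficients $Y_{ip}$.
\end{definition}

Objects belonging to the split seed carry a tilde or a capital letter. Define $\iota:\RR^n\to\RR^{\wt I}$ by $(\iota m)_{ip}=m_i$, and $\sigma:\RR^{\wt I}\to\RR^n$ by $(\sigma v)_i=\sum_pv_{ip}$. With $\wt s_{ip}=s_i$ we have
\begin{equation}\label{eq:adj}
\wt B=\iota B\sigma\qquad\text{and}\qquad\langle v,\iota m\rangle=\langle\sigma v,m\rangle.
\end{equation}
Give the split algebra a second grading, by $\Z^{\wt I}/\iota\Z^n$, in which $X_{ip}$ has degree $e_{ip}$ and $Y_{ip}$ has degree zero. We call the elements of degree zero \emph{balanced}. Each $\hat Y_{ip}$ is balanced. Hence every theta function is homogeneous, and the balanced ones are the $\wt\vartheta_{\iota g}$. On balanced elements define a homomorphism
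\[
\pi(X^{\iota m})=x^m,\qquad\pi(Y_{ip})=a_{ip}y_i.
\]
Then $\pi(\hat Y_{ip})=a_{ip}\hat y_i$. We extend $\pi$ to quotients of balanced Laurent polynomials whose denominators have nonzero image.

\subsection{Comparing Mutations}

The mutations at $k1,\dots,kd_k$ commute, because $b_{kk}=0$. For a seed $t$, let $\tilde t$ be the seed reached by replacing each mutation at $k$ with their product. The next lemma is a form of the comparison in \cite{RW,AN}.

\begin{lemma}\label{lem:mut}
The matrix of $\tilde t$ is $\iota B_t\sigma$. There are signs $\epsilon_i$ such that $X_{ip;\tilde t}$ has degree $\epsilon_ie_{ip}$ in the second grading, and
\[
\pi\big(Y^{c_{ip;\tilde t}}\big)=a_{ip}^{\epsilon_i}\,y^{c_{i;t}},\qquad\pi\Big(\prod_pX_{ip;\tilde t}\Big)=x_{i;t}.
\]
\end{lemma}

\begin{proof}
Assume the claims at $t$ and mutate at $k$. Each of the $d_k$ ordinary mutations adds the same amount to an entry $\wt b_{ip,jq}$ with $i,j\ne k$. This gives the claim about matrices.

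Each $c_{kp}$ is nonzero and sign-coherent \cite{GHKK}, and $\sigma c_{kp}=c_k$. So these vectors and $c_k$ have a common sign $\eta$. For $j\ne k$ we obtain
\[
c'_{jq}=c_{jq}+[\eta b_{kj}]_+\sum_pc_{kp},\qquad c_j'=c_j+[\eta b_{kj}]_+\,d_kc_k.
\]
By \eqref{eq:roots}, $\pi(\prod_pY^{c_{kp}})=y^{d_kc_k}$. The first formula therefore persists, with $\epsilon_k$ negated. The right side of the exchange relation for $X_{kp}$ is balanced, so the degree of $X_{kp}$ is also negated. Finally, multiply the $d_k$ exchange relations and apply $\pi$. By \eqref{eq:roots}, the result is \eqref{eq:exch}.
\end{proof}

In particular, the balanced monomials of the seed $\tilde t$ are the monomials in $Y$ and the products $\prod_pX_{ip;\tilde t}$. The map $\pi$ sends them to scalar multiples of monomials of the seed $t$.

\subsection{Comparing Theta Functions}

\begin{proof}[Proof of Theorem \ref{thm:gen}(a)]
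The coefficients on both sides are integer polynomials in the $a_{ip}$. So we may treat the $a_{ip}$ as indeterminates and take $K=\Q[a_{ip}]$. By \eqref{eq:adj}, the rule
\[
\varphi(\wt E_v)=a^vE_{\sigma v}
\]
is a homomorphism $\wt\g\to\g$, and $\pi\circ\wt E_v=\varphi(\wt E_v)\circ\pi$ on balanced series. It maps $\wt\g^{\iota\theta}_\bullet$ into $\g^\theta_\bullet$ for each $\bullet\in\{+,0,-\}$. Uniqueness of the factorization gives
\begin{equation}\label{eq:factor}
\varphi(\wt h)^\theta_\bullet=\varphi\big(\wt h^{\iota\theta}_\bullet\big).
\end{equation}

We claim that $\varphi(\wt h)=h$. Fix a primitive $v\in\N^n$. Let $V$ be the set of primitive $u\in\N^{\wt I}$ for which $\sigma u$ is a positive multiple of $v$. For $u\in V$, the vector $\wt Bu$ is a positive multiple of $\iota Bv$. Thus all the $\Psi_u(\wt h)$ with $u\in V$ are projections of the one element $\wt h_0^{\iota Bv}$.

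The $\wt E_{ku}$ with $u\in V$ commute with one another, and the projection of $\wt\g_0^{\iota Bv}$ onto their span is a homomorphism. It sends $\wt h_0^{\iota Bv}$ to $\prod_{u\in V}\Psi_u(\wt h)$. The map $\varphi$ intertwines this projection with the one that defines $\Psi_v$. By \eqref{eq:factor},
\[
\Psi_v\big(\varphi(\wt h)\big)=\prod_{u\in V}\varphi\big(\Psi_u(\wt h)\big).
\]
A factor on the right is trivial unless $u$ is a unit vector. The product is therefore trivial unless $v=e_i$. In that case it equals \eqref{eq:in}, because $\log z_i(u)=\sum_p\log(1+a_{ip}u)$. This proves the claim.

Now \eqref{eq:factor} shows that $\alpha_m(\pi f)=\pi(\wt\alpha_{\iota m}(f))$ for every balanced series $f$. Hence $\alpha_m(\pi\wt\vartheta_{\iota g})=\delta_{m,g}$, and Lemma \ref{lem:dual} finishes the proof.
\end{proof}

\section{Bases of Upper Cluster Algebras}\label{sec:bases}

Specializing coefficients could enlarge an upper cluster algebra, so spanning does not follow from the ordinary case. We argue directly over $R$. In this section we assume that every $\wt\vartheta_{\iota g}$ is a Laurent polynomial, and we put $\Theta=\{y^v\vartheta_g:v,g\in\Z^n\}$.

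\begin{lemma}\label{lem:pointed}
Let $t$ be a seed.
\begin{enumerate}
\item[(i)] Each $\vartheta\in\Theta$ equals $\mu_t(\vartheta)F(\hat y_t)$, where $\mu_t(\vartheta)$ is a monomial of $L_t$ and $F$ is a polynomial over $R$ with constant term $1$. The map $\mu_t$ is a bijection from $\Theta$ to the monomials of $L_t$.
\item[(ii)] Let $a$ be the exponent of $x_{k;t}$ in $\mu_t(\vartheta)$. Setting $\hat y_{j;t}=0$ in $F$ for all $j\ne k$ gives $z_k(\hat y_{k;t})^{[-a]_+}$.
\end{enumerate}
In particular, $\Theta$ is an $R$-linearly independent subset of $\U$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:GHKK}, $\wt\vartheta_{\iota g}=\wt\mu\,\wt F(\hat Y_{\tilde t})$ with $\wt\mu$ a monomial and $\wt F(0)=1$. Permuting the second indices is a symmetry of the split seed. It fixes $\wt\vartheta_{\iota g}$ and commutes with the tropical mutation map. That map therefore restricts to a bijection of $\iota\Z^n$, and $\wt\mu$ is balanced and symmetric.

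Apply $\pi$, using Theorem \ref{thm:gen}(a) and Lemma \ref{lem:mut}. By \eqref{eq:roots}, $\pi(\wt\mu)$ has coefficient $1$. The other coefficients are symmetric Laurent polynomials in each family $(a_{ip})_p$, so they lie in $R$. This proves (i).

The walls for $k1,\dots,kd_k$ commute and create no further walls among themselves. Hence the part of $\wt F$ involving only the $\hat Y_{kp;\tilde t}$ is $\prod_p(1+\hat Y_{kp;\tilde t})^{[-a]_+}$. Applying $\pi$ gives (ii).
\end{proof}

Let $0\ne f\in\U$ be homogeneous for the $\Z^n$-grading, and let $P_t$ be the monoid generated by the $\hat y_{j;t}$. By Lemma \ref{lem:pointed}(i), there is a unique expression
\[
f=\sum_{\vartheta\in\Theta}c_\vartheta\,\vartheta\qquad(c_\vartheta\in R),
\]
possibly infinite, in which $c_\vartheta\ne0$ only if $\mu_t(\vartheta)\in\mu P_t$ for some monomial $\mu$ occurring in $f\in L_t$. We call it the \emph{$t$-expansion} of $f$. Our aim is to show that it is finite.

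\begin{prop}\label{prop:exp}
The $t$-expansion of $f$ does not depend on $t$.
\end{prop}

\begin{proof}
Let $t'$ be the mutation of $t$ at $k$. Choose a $\Z$-grading $\ell$ of $L_t$, with all monomials homogeneous, such that $\ell(\hat y_{k;t})=0$ and $\ell(\hat y_{j;t})>0$ for $j\ne k$. By \eqref{eq:exch} and \eqref{eq:yhat}, it induces a grading of $L_{t'}$ with the same property.

Comparing powers of $x_k$ shows that $L_t\cap L_{t'}$ has the $R$-basis $\{Mx_k^a:a\ge0\}\cup\{M(x_k')^a:a>0\}$, where $M$ runs over the Laurent monomials in the remaining variables and $y$. By Lemma \ref{lem:pointed}, these basis elements are exactly the components of lowest $\ell$-degree of the elements of $\Theta$. So we can cancel the lowest component of $f$ with finitely many elements of $\Theta$. Repeating this gives an expression $f=\sum c_\vartheta\vartheta$ with finitely many terms below any given $\ell$-degree.

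Order monomials by $\mu\preceq\mu'$ if $\mu'\in\mu P_t$. Among the $\mu_t(\vartheta)$ with $c_\vartheta\ne0$, only finitely many lie below a given one. So each lies above a minimal one. A minimal one cannot cancel, so it occurs in $f$. Our expression is thus the $t$-expansion. The same argument shows that it is the $t'$-expansion.
\end{proof}

For generic $w\in\RR^n$, let $\val_w$ be the valuation on rational functions of the initial $\hat y_j$ given by $\val_w(\sum_vf_v\hat y^v)=\min\{w\cdot v:f_v\ne0\}$. By \eqref{eq:yhat}, the numbers $\val_w(\hat y_{j;t})$ mutate like a frozen row of the ordinary matrix $DB$. They remain linearly independent over $\Q$, so $\val_w$ is also computed termwise in the variables $\hat y_t$. Define
\[
W_t=\{w\text{ generic}:\val_w(\hat y_{j;t})>0\text{ for all }j\}.
\]
The closure of $W_t$ is the $g$-cone of $t$ for the matrix $(DB)^T$; see \cite[Section 8]{Reading}. The $t$-expansion shows that $\val_w(\vartheta/f)\ge0$ for $w\in W_t$ whenever $c_\vartheta\ne0$. By Proposition \ref{prop:exp}, we obtain
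\begin{equation}\label{eq:val}
c_\vartheta\ne0\quad\Longrightarrow\quad\val_w(\vartheta/f)\ge0\ \text{ for all }w\in\bigcup_tW_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gen}(b)]
Let $t$ be a seed with all $c_{j;t}\le0$. By Lemma \ref{lem:mut}, $\tilde t$ has the same property. Theorem \ref{thm:GHKK} then shows that the assumption of this section holds.

Choose a generic $w$ with positive entries. It lies in the set $W$ of the initial seed. Induction along \eqref{eq:yhat} gives $\val_w(\hat y_{j;t})=w\cdot c_{j;t}<0$. Suppose that $c_\vartheta\ne0$. Then $\mu_t(\vartheta)=\mu\hat y_t^{\,v}$ for some $v\in\N^n$ and one of the finitely many monomials $\mu$ of $f$. By \eqref{eq:val},
\[
\val_w(\mu/f)+\sum_jv_j\,(w\cdot c_{j;t})=\val_w\big(\mu_t(\vartheta)/f\big)\ge\val_w(\vartheta/f)\ge0.
\]
Only finitely many $v$ satisfy this, so the expansion of $f$ is finite. Hence $\Theta$ spans $\U$, and it is independent by Lemma \ref{lem:pointed}.
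\end{proof}

\section{Bases from Orbifolds}\label{sec:orb}

\subsection{Comparing Bracelets and Theta Functions}

Let $\Sigma=(S,M\cup Q)$ be the marked surface in which the orbifold points have become punctures. Since $M$ and $Q$ are nonempty, $\Sigma$ is not a once-punctured closed surface. A pending arc $\gamma$ around $o$ determines two tagged arcs $r(\gamma)$ and $r'(\gamma)$ of $\Sigma$. They run inside its monogon from the base point to $o$, keep the tag of $\gamma$ at the base point, and are respectively plain and notched at $o$.

Replacing each pending arc of $T$ by this pair gives a tagged triangulation $\wt T$ of $\Sigma$. The two arcs of a pair have the same adjacencies as the arc that encloses them \cite{FST}. So the seed of $\wt T$ is the split seed of $T$. Flipping both arcs of a pair gives the pair of the flipped pending arc. Writing $\lambda_o=a_o+a_o^{-1}$, we have, for a pending arc $\rho\in T$,
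\[
\pi(X_{r(\rho)}X_{r'(\rho)})=x_\rho,\qquad\pi(Y_{r(\rho)})=a_oy_\rho,\qquad\pi(Y_{r'(\rho)})=a_o^{-1}y_\rho.
\]
By Lemma \ref{lem:mut}, every cluster variable satisfies
\begin{equation}\label{eq:arcs}
x_\gamma=\pi(X_\gamma)\ \text{ if $\gamma$ is standard},\qquad x_\gamma=\pi(X_{r(\gamma)}X_{r'(\gamma)})\ \text{ if $\gamma$ is pending}.
\end{equation}
For a notched arc on a once-punctured closed orbifold, we take \eqref{eq:arcs} as the definition. The elements to which $\pi$ is applied are balanced by Lemma \ref{lem:bal} below.

\begin{lemma}\label{lem:loop}
For every loop $L$, we have $\pi(X_L)=x_L$ and $\pi(Y_L)=y_L$.
\end{lemma}

\begin{proof}
The posets of $L$ on $\Sigma$ and on $\Orb$ differ only at the passes through pending arcs $\rho$. There the first has a chain of three elements and the second has a chain of two. The middle element is neither a peak nor a valley, and $\pi$ sends the label of each end to $x_\rho$. So the minimal terms agree.

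The four ideals of the longer chain specialize to the weights $1$, $a_o^{-1}\hat y_\rho$, $a_o\hat y_\rho$, and $\hat y_\rho^2$. The rest of the poset is attached only to the ends of the chain. The second and third ideals contain the same end, so they can be combined. Their total weight is $\lambda_o\hat y_\rho$, as required. The weights of the full posets also agree.
\end{proof}

\begin{lemma}\label{lem:bal}
A multicurve on $\Sigma$ has a balanced bracelet if and only if it is obtained from a multicurve on $\Orb$ by replacing each pending arc $\gamma$ with $r(\gamma)$ and $r'(\gamma)$, both carrying the weight of $\gamma$.
\end{lemma}

\begin{proof}
Here $\Z^{\wt I}/\iota\Z^n\cong\Z^Q$. Setting $Y=1$ turns cluster variables into lambda lengths, and the component at $o$ of the degree records the effect of rescaling the horocycle at $o$ \cite{FT}. For a bracelet, this component is therefore the weighted number of plain ends at $o$ minus the weighted number of notched ends at $o$.

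Compatible arcs at $o$ all have the same tag there, unless they are exactly two arcs differing only in their tag at $o$. So the component vanishes precisely when $o$ meets no arc, or meets one such pair with equal weights. At its other endpoint, such a pair has equal tags. The component at that endpoint would then be nonzero if it were in $Q$. Thus in a balanced bracelet the pair ends in $M$ and comes from a pending arc. Finally, a curve is compatible with a pending arc exactly when it is compatible with the corresponding pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orb}(a) and (d)]
By Theorem \ref{thm:MQ} and Lemma \ref{lem:bal}, the $\wt\vartheta_{\iota g}$ are the bracelets on $\Sigma$ that come from multicurves $C$ on $\Orb$, and $g\leftrightarrow C$ is a bijection. By \eqref{eq:arcs} and Lemma \ref{lem:loop}, $\pi$ sends such a bracelet to $\Brac(C)$. By Theorem \ref{thm:gen}(a), it sends it to $\vartheta_g$. This proves (a), and (d) follows from Theorem \ref{thm:BLM}.
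\end{proof}

In particular, the assumption of Section \ref{sec:bases} holds for every orbifold.

\subsection{Once-Punctured Closed Orbifolds}

Suppose in this subsection that $\Orb$ is closed with one puncture, and let $\delta=(1,\dots,1)$. Its triangulations have no self-folded triangles. A standard arc is a side of two ordinary triangles, and a pending arc is a side of one. No adjacencies cancel, since that would require a puncture of valence two. Hence, in every seed,
\begin{equation}\label{eq:delta}
d_k\sum_j[b_{kj}]_+=d_k\sum_j[-b_{kj}]_+=2.
\end{equation}
It follows that $B\delta=0$ and that $B$ has no zero column. By \eqref{eq:yhat}, it also follows that $\prod_j\hat y_{j;t}$ is independent of $t$. So every $W_t$ lies in $\{w:w\cdot\delta>0\}$. Since $(DB)^T=-BD$, Theorem \ref{thm:dense} shows that their union is dense in this half-space.

The bound \eqref{eq:val} therefore gives no control in the direction $\delta$. We recover that control from the clusters of $\Sigma$. A related independence statement is proved in \cite{MQ}.

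\begin{lemma}\label{lem:indep}
The theta functions of $\Sigma$ remain linearly independent when the $Y_{ip}$ are given any nonzero values in any field.
\end{lemma}

\begin{proof}
The matrix $\wt B$ has no zero column, and mutation preserves this property. So no exchange binomial specializes to zero. A linear relation among the specialized theta functions in the initial seed then holds for their expansions in every seed.

Let $J$ be a finite set of labels and let $g\in J$. It suffices to find a generic $\theta'$ interior to a $g$-cone with
\begin{equation}\label{eq:isolate}
[X^g]\,\wt\vartheta_{g',\theta'}=\delta_{g,g'}\qquad\text{for all }g'\in J,
\end{equation}
as an identity of polynomials in $Y$. By Theorem \ref{thm:dense}, the interiors of the $g$-cones of $\Sigma$ form a dense open set. By Baire's theorem, there is a generic $\theta$ such that $\theta+Ng$ lies in this set for every $N\in\N$.

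Fix $g'\in J$ and put $A_N=[X^g]\,\wt\vartheta_{g',\theta+Ng}$. It has nonnegative coefficients, and it is a polynomial in $Y$ because $\wt\vartheta_{g'}$ is Laurent in every seed. A broken line that reaches $\theta+(N+1)g$ with velocity $-g$ can be continued without bending to $\theta+Ng$. Hence $A_{N+1}\le A_N$ coefficientwise, and all the $A_N$ are supported on the finitely many monomials of $A_0$. They converge $Y$-adically to $\delta_{g,g'}$ by Lemma \ref{lem:dual}. So \eqref{eq:isolate} holds for $\theta'=\theta+Ng$ with $N$ large.
\end{proof}

\subsection{Verification of the Basis Property}

\begin{proof}[Proof of Theorem \ref{thm:orb}(b)]
The bangles and the bands are related to the bracelets by unitriangular changes with finitely many terms. By part (a) and Lemma \ref{lem:pointed}, it is enough to show that each homogeneous $f\in\U$ is a finite combination of elements of $\Theta$.

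Write $f=x^{g_0}F(\hat y)$, and let $P$ be the Newton polytope of $F$. The expansion of $f$ has the form
\[
f=\sum_vc_v\,y^v\vartheta_{g_0+Bv},
\]
and $y^v\vartheta_{g_0+Bv}$ contains the monomial $x^{g_0}\hat y^v$. If $c_v\ne0$, then \eqref{eq:val} and continuity give
\begin{equation}\label{eq:poly}
w\cdot v\ge\min_{v'\in P}w\cdot v'\qquad\text{for all $w$ in the closure of }\textstyle\bigcup_tW_t.
\end{equation}
If $\Orb$ is not once-punctured and closed, this closure is $\RR^n$ by Theorem \ref{thm:dense}. Then $v\in P$, and the expansion is finite.

Now let $\Orb$ be once-punctured and closed. Then \eqref{eq:poly} says that $v\in P+\RR_{\ge0}\delta$. Since $B\delta=0$, the labels $g_0+Bv$ form a finite set $J$. Thus
\[
f=\sum_{g\in J}f_g\vartheta_g
\]
for some Laurent series $f_g$ in $y$. Let $H$ be the finite matrix over $R[y^{\pm1}]$ with entries $[x^m]\vartheta_g$ for $g\in J$. The vector $H\cdot(f_g)_g$ lists the coefficients of $f$, so its entries lie in $R[y^{\pm1}]$.

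Consider any homomorphism from $R[y^{\pm1}]$ to an algebraically closed field. Over that field the exchange polynomials factor, and the $\vartheta_g$ become specializations of the $\wt\vartheta_{\iota g}$ at nonzero values of $Y$. By Lemma \ref{lem:indep}, the columns of $H$ remain independent. Hence the maximal minors of $H$ lie in no common maximal ideal, and $H$ has a left inverse over $R[y^{\pm1}]$. It follows that every $f_g$ lies in $R[y^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orb}(c)]
First let $R$ be a polynomial ring over $\Z$ in which the $\lambda_o$ are variables. We prove that $\A=\U$ for arbitrary inverted frozen variables, by induction on $|Q|$. For $Q=\emptyset$ this follows from Theorem \ref{thm:Muller}, since $R$ is free over $\Z$. The claim is also clear when there is at most one arc.

Otherwise, choose a boundary segment and an arc $\beta$ that together bound a bigon containing one orbifold point $o$ and no puncture. The arc $\beta$ does not cut out a monogon, since $\Orb$ has at least two boundary marked points. Let $\rho$ be a pending arc in the bigon, and complete $\{\beta,\rho\}$ to a triangulation. The exchange relation for $\rho$ reads
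\[
x_\rho x_\rho'=u_0+\lambda_ou_1x_\beta+u_2x_\beta^2,
\]
where the $u_i$ are frozen monomials. So $x_\rho$ and $x_\beta$ generate the unit ideal of $\A$.

Freezing $\rho$ gives the seed of an orbifold with one fewer orbifold point and one more boundary marked point. Freezing $\beta$ gives the seed of the orbifold with the bigon removed, together with an isolated vertex $\rho$. The isolated vertex adjoins $x_\rho$ and $x_\rho'$ to both the cluster algebra and the upper cluster algebra. By induction, each of the two frozen seeds has $\A=\U$. Hence $\U\subseteq\A[x_\rho^{-1}]\cap\A[x_\beta^{-1}]=\A$.

In particular, each bracelet is a polynomial in cluster variables over $\Z[\lambda_o][y^{\pm1}]$. These identities specialize to any $R$, and (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orb}(e)]
One direction is (d). For the other, let $f=\sum_gf_g\vartheta_g$ have nonnegative coefficients in every cluster. After multiplying by a monomial, we may assume that all $f_g\in R[y]$. Fix $g$. By Theorem \ref{thm:dense} and Baire's theorem, there is a generic $\theta$ such that every $\theta+Ng$ with $N\in\N$ is interior to a $g$-cone. By Theorem \ref{thm:BLM}, each $[x^g]\,h_-^{\theta+Ng}(f)$ has nonnegative coefficients. By Lemma \ref{lem:dual}, their limit is $\alpha_g(f)=f_g$.
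\end{proof}

\begin{example}\label{ex:markov}
Let $\Orb$ be the sphere with one puncture and three orbifold points. A triangulation consists of three pending arcs. Setting $y=1$, the exchange relations are $x_1x_1'=x_2^2+\lambda_1x_2x_3+x_3^2$ and its cyclic shifts. The loop $L$ around the first two orbifold points that avoids the third arc has
\[
x_L=\frac{x_1^2+x_2^2+x_3^2+\lambda_1x_2x_3+\lambda_2x_1x_3}{x_1x_2},\qquad x_1x_L=x_2+x_2'+\lambda_1x_3.
\]
The second identity is a positive expansion in bracelets. With or without coefficients, all cluster variables have total degree $1$ in $x$, while $x_L$ is nonconstant of total degree $0$. So $x_L\in\U\setminus\A$.
\end{example}

\section{Concluding Discussion}\label{sec:conc}

\subsection{Winding Curves and Skein Relations}

The map $\pi$ also accounts for the Chebyshev weights that \cite{BKKKY} assigns to winding curves. Let $o$ have order $\mathbf p$ and take $a_o=\exp(\sqrt{-1}\,\pi/\mathbf p)$. Then $U_k=U_k(\lambda_o)$ equals $a_o^{-k}(1+a_o^2+\dots+a_o^{2k})$. Let $\gamma$ be a closed curve on $\Orb$, drawn as in \cite[Section 3]{BKKKY}, with each pass of winding number $\mathbf p-2$ redrawn without self-crossings. Let $x_\gamma$ and $X_\gamma$ be its poset expansions on $\Orb$ and on $\Sigma$.

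\begin{prop}
We have $\pi(X_\gamma)=x_\gamma\prod a_o^k$, where the product runs over the passes of $\gamma$ with winding number $0<k<\mathbf p-2$.
\end{prop}

\begin{proof}
The other passes are treated in Lemma \ref{lem:loop}. On $\Sigma$, a pass with winding number $k$ gives the fence
\[
\ell_L\succ r_1\prec r_2\prec\dots\prec r_{k+1}\succ\ell_R.
\]
Under $\pi$, each end has weight $a_o^{-1}\hat y_\rho$ and each $r_j$ has weight $a_o^2$. Group the ideals by whether they contain neither end, only $\ell_L$, only $\ell_R$, or both. The four totals are $a_o^k$ times
\[
U_k,\qquad U_{k-1}\hat y_\rho,\qquad U_{k+1}\hat y_\rho,\qquad U_k\hat y_\rho^2.
\]
On $\Orb$, the pass gives $\rho_L\prec\rho^*\succ\rho_R$, with weights $U_{k-1}\hat y_\rho/U_k$, $1/(U_{k-1}U_{k+1})$, and $U_{k+1}\hat y_\rho/U_k$. The peak $\rho^*$ has label $U_kx_\rho$. Moving its scalar $U_k$ into the weights and using $U_{k-1}U_{k+1}+1=U_k^2$ gives the same four totals.

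It remains to compare the minimal terms. On $\Sigma$, the labels of $r_1$ and $r_{k+1}$ cancel. On both sides, what is left is a factor $x_\rho$ if the preceding element lies below the left end, and a factor $x_\rho^{-1}$ if the following element lies above the right end.
\end{proof}

Every skein relation among such closed curves on $\Sigma$ \cite{MW} therefore specializes to a relation on $\Orb$.

\subsection{Future Directions}

Two questions remain open here. The first is whether the bangles form the generic basis. By Lemmas \ref{lem:loop} and \ref{lem:bal}, they are the images under $\pi$ of the balanced bangles of $\Sigma$. This suggests comparing them with generic characters of the Jacobian algebra of $\wt T$, with principal coefficients. The second is whether $\A=\U$ when $\Orb$ has exactly one boundary marked point. By Theorem \ref{thm:orb}(b), this holds precisely when every loop is a polynomial in arcs.

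\end{document}
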